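# A short proof of the link-homotopy classification of four-component links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotorii and Mizusawa described the link-homotopy classes of 4-component links as $\mathbb Z^{12}$ modulo eight explicit moves. We give a self-contained proof that assumes neither Levine's classification nor that of Habegger and Lin, and uses no claspers. The passage from links to string links is made by changing one basing arc at a time. All eight moves then come from one commutator.

## 1. Introduction

Links in $S^3$ are ordered and oriented. *Link-homotopy* [M] is the equivalence relation generated by ambient isotopies and self-crossing changes. Let $\mathcal L_n$ be the set of link-homotopy classes of $n$-component links.

Let $N$ be the set of integer tuples $(c_1,\dots,c_6,f_1,\dots,f_4,t_1,t_2)$ modulo the following moves. Each move fixes the $c_i$ and adds its row to the other coordinates.

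| | $f_1$ | $f_2$ | $f_3$ | $f_4$ | $t_1$ | $t_2$ |
|---|---|---|---|---|---|---|
| $\psi_{21}$ | 0 | 0 | $c_5$ | $-c_1$ | $f_1$ | 0 |
| $\psi_{41}$ | 0 | $c_6$ | $-c_5$ | 0 | 0 | $-f_1$ |
| $\psi_{12}$ | 0 | 0 | $-c_4$ | $c_2$ | $f_2$ | 0 |
| $\psi_{32}$ | $c_6$ | 0 | 0 | $-c_2$ | 0 | $-f_2$ |
| $\psi_{43}$ | $c_5$ | $-c_4$ | 0 | 0 | $f_3$ | 0 |
| $\psi_{23}$ | $-c_5$ | 0 | 0 | $c_3$ | 0 | $-f_3$ |
| $\psi_{34}$ | $-c_1$ | $c_2$ | 0 | 0 | $f_4$ | 0 |
| $\psi_{14}$ | 0 | $-c_2$ | $c_3$ | 0 | 0 | $-f_4$ |

The main theorem of Kotorii and Mizusawa [KM1, Theorem 1.4] puts $\mathcal L_4$ in bijection with $N$. We prove it with closed braids as the explicit representatives, in place of their clasper pictures.

Place distinct points $p_1,\dots,p_n$ on the circle of radius $1/2$ in the unit disc $D$. Let $a_{ij}=a_{ji}$ be the pure braid in which $p_i$ and $p_j$ make one full twist, of linking number $-1$, near the chord $p_ip_j$. With $[x,y]=xyx^{-1}y^{-1}$, put
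$$b_{ijk}=[a_{ij},a_{ik}],\qquad T_{ijkl}=[a_{ij},b_{ikl}].$$
For $n=4$, abbreviate
$$b_1=b_{243},\quad b_2=b_{134},\quad b_3=b_{142},\quad b_4=b_{123},\quad T_1=T_{1234},\quad T_2=T_{4123},$$
and define
$$s(c)=a_{14}^{c_4}a_{24}^{c_5}a_{34}^{c_6}\,a_{23}^{c_1}a_{13}^{c_2}a_{12}^{c_3},\qquad
\beta(c,f,t)=T_1^{t_1}T_2^{t_2}\,b_1^{f_1}b_2^{f_2}b_3^{f_3}b_4^{f_4}\,s(c).$$

**Theorem.** *Sending $(c,f,t)$ to the closure of $\beta(c,f,t)$ induces a bijection $N\to\mathcal L_4$.*

### Previous proofs

Milnor [M] classified links with at most three components. Levine [L] classified those with four by computing geometric automorphisms of reduced link groups. The proof in [KM1] translates Levine's theorem using Habiro's clasper calculus [Ha].

The most direct proofs I know are those of Graff [Gr] and of Kotorii and Mizusawa [KM2]; see [KM3] for a 2026 account. Both rest on three things:

- The Markov-type theorem of Habegger and Lin [HL]. Its proof bases links by discs and analyses a stabilizer in the group of $2n$-component string links.
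- Hughes's theorem [Hu] that partial conjugations alone suffice in that result.
- Clasper calculus, which is used to compute the partial conjugations on a normal form.

### What is new

The classification is known, and the contribution is the proof. There are two simplifications.

1. **Basing arcs are changed one at a time.** Changing one arc is a partial conjugation. This proves the Markov-type theorem directly in Hughes's sharper form, for every $n$, in half a page (Proposition 2). Neither $2n$-component string links nor ordinary conjugations arise.
2. **One commutator gives the whole table.** We compute a partial conjugation once, with unspecified indices. Every term that depends on the order of the factors in $s(c)$ lies in a central subgroup already generated by commutators of the moves. So these terms never have to be determined (Section 5).

The facts about string links in Lemma 1 are due to Milnor, Goldsmith [Go], and Habegger and Lin. Normal forms like that of Lemma 3 are also known; see [L, Gr]. We prove both lemmas. The only outside inputs are general position, the Wirtinger presentation, the centrality of the full twist on three strands, and elementary commutator identities.

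## 2. String links

Following Milnor, we allow a component to intersect itself, and we call a deformation a *homotopy* if distinct components stay disjoint. By general position, a homotopy between embedded objects can be replaced by ambient isotopies and self-crossing changes in small balls. These balls can be chosen to miss finitely many further paths. Hence a homotopy of some components can be chosen to *carry along* the other components and any auxiliary paths.

Let $C=D\times[0,1]$. Let $\eta_i\subset\partial C$ be the path that runs radially out from $(p_i,1)$, then vertically down, then radially in to $(p_i,0)$. Together with $p_i\times[0,1]$ it bounds a vertical rectangle $Q_i$.

A *string link* $\sigma$ consists of $n$ paths with disjoint images, where $\sigma_i$ runs from $(p_i,0)$ to $(p_i,1)$ in $\operatorname{int}C\cup\eta_i$. Its *closure* consists of the loops $\sigma_i\eta_i$. Paths and homotopies are pushed off $\partial C$ when necessary. Homotopy classes of string links form a monoid $H$ under stacking, with the first factor at the bottom.

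Define an endomorphism $r_i$ of $H$ by deleting strand $i$, pushing the other strands horizontally off $Q_i$, and inserting a straight strand $i$. It kills each $a_{ij}$ and fixes $a_{jk}$ for $j,k\ne i$.

The group $F_i=\pi_1(D\setminus\{p_j:j\ne i\},p_i)$ is free on lassos $x_j$ along the chords $p_ip_j$. Moving $p_i$ along loops gives a homomorphism $F_i\to H$, written $w\mapsto\bar w$. Orient the lassos so that $\bar x_j=a_{ij}$, and call the image $N_i$.

Suppose that the strands of $\sigma$ other than $i$ form a braid $\tau$ given by a word in the $a_{jk}^{\pm1}$ with $j,k\neq i$. The bottom disc identifies $\pi_1(C\setminus\tau)$ with $F_i$, and
$$\sigma=\bar w\,r_i(\sigma),\qquad\text{where } w=[\sigma_i\eta_i]\in F_i. \tag{1}$$
Indeed, $Q_i$ misses $\tau$, so strand $i$ of the right side, followed by $\eta_i$, also represents $w$. The two $i$-th strands are therefore homotopic in $C\setminus\tau$ relative to their endpoints.

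**Lemma 1.**

(a) *$H$ is a group generated by the $a_{ij}$, and $\ker r_i=N_i$.*

(b) *For distinct $i,j,k$, the braid $a_{ij}$ commutes with one of $a_{ik}a_{jk}$ and $a_{jk}a_{ik}$.*

(c) *In $N_i$, the element $a_{ij}$ commutes with all its conjugates.*

(d) *Let $R$ be the noncommutative polynomial ring $\mathbb Z\langle X_1,\dots,X_n\rangle$ modulo all monomials with a repeated index. Then $a_{ij}\mapsto1+X_j$ defines a homomorphism $E_i:N_i\to R^\times$.*

*Proof.* (a) By induction on $n$, the strands other than $i$ are homotopic to a braid $\tau$ as above. Carry strand $i$ along and apply (1).

(b) The product of $a_{ij},a_{ik},a_{jk}$ in one of the two cyclic orders is the full twist on these three strands, which is central in their pure braid group $P_3$.

(c) Let $w\in F_i$. In the trivial string link, pull two thin fingers of strand $j$ along the lassos $x_j$ and $wx_jw^{-1}$ into a small ball on strand $i$. The ball now contains three parallel arcs $i,j',j''$, and the meridians of $j',j''$ represent $x_j$ and $wx_jw^{-1}$. By (1), inserting the braid $[a_{ij'},a_{ij''}]$ in this ball produces the image in $H$ of $[x_j,wx_jw^{-1}]$.

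Inserting or deleting a letter $a_{j'j''}^{\pm1}$ in a braid in the ball is a self-crossing change of strand $j$. By (b), $P_3$ becomes abelian when $a_{j'j''}$ is killed. So the inserted commutator can be removed.

(d) Take a diagram of an embedded string link $\sigma$. After a homeomorphism of $D$, we may assume that its bottom Wirtinger generators for $j\neq i$ represent the $x_j$.

There is a unique homomorphism $\pi_1(C\setminus\sigma)\to R^\times$ sending the bottom generator of each strand $j$ to $1+X_j$. To see this, regard such a homomorphism as a labelling of the arcs, in which passing under an arc labelled $y$ conjugates the label by $y^{\pm1}$. All labels have constant term $1$, so the change in degree $d$ at a crossing depends only on terms of degree less than $d$. Since the strands are intervals, the labels exist and are determined degree by degree, by walking along each strand.

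The labels on strand $j$ lie in $1+(X_j)$. They commute with each other, because the ideal $(X_j)$ has square zero. Thus labels do not change at self-crossings, and the same labels serve after a self-crossing change. By uniqueness, the top labels are homotopy invariants.

Now let $E:F_i\to R^\times$ send $x_j$ to $1+X_j$, and take $\sigma=\bar w$. Modulo $(X_i)$, every label on a strand $j\neq i$ equals $1+X_j$. So the top label of strand $i$ is
$$1+E(w)^{-1}X_iE(w).$$
Its monomials beginning with $X_i$ sum to $X_iE(w)$. Hence $E(w)$ depends only on $\bar w$. ∎

## 3. From links to string links

Write $\sigma\in H$ as $g\,r_i(\sigma)$ with $g\in N_i$. A *partial conjugation* [HL] replaces $\sigma$ by $hgh^{-1}r_i(\sigma)$, for some $i$ and some $h\in N_i$. Let $\sim$ be the equivalence relation that these generate.

**Proposition 2** (Habegger–Lin, Hughes). *Closure induces a bijection $H/{\sim}\to\mathcal L_n$.*

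*Proof.* Let $h$ be a loop at $(p_i,0)$ that misses the strands of $\sigma$ other than $i$. Consider the replacement
$$\sigma_i\ \longmapsto\ h\,\sigma_i\eta_i\,h^{-1}\eta_i^{-1}. \tag{2}$$
Homotope the other strands to a braid, carrying $\sigma_i$ and $h$ along. Then (1) shows that these replacements are exactly the partial conjugations. This has two consequences. First, partial conjugation preserves the homotopy class of the closure. Second, since freely homotopic based loops are conjugate:

> $(*)$ If $\sigma$ and $\sigma'$ have the same strands $j\ne i$, and $\sigma_i\eta_i$ and $\sigma_i'\eta_i$ are freely homotopic in the complement of those strands, then $\sigma\sim\sigma'$.

We construct an inverse to closure. Links and their homotopies generically miss a point of $S^3$, so we may place them in $\operatorname{int}C$. Given a link $L$, choose *tails*: paths $\gamma_i$ from $(p_i,0)$ through $\operatorname{int}C$ to $L_i$, such that the sets $\gamma_i\cup L_i$ are pairwise disjoint. Base $L_i$ at the end of $\gamma_i$. The paths
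$$\gamma_iL_i\gamma_i^{-1}\eta_i^{-1}$$
form a string link $\sigma(L,\gamma)$ whose closure is homotopic to $L$.

Let $\gamma'$ be another choice of tails. After a small perturbation, $\gamma_i'$ misses $\gamma_j$ whenever $i\ne j$. We can therefore replace the $\gamma_i$ by the $\gamma_i'$ one at a time. Each step changes only one strand $i$. Before and after the step, its closed loop is freely homotopic to $L_i$ in the complement of the other strands. By $(*)$, $\sigma(L,\gamma)\sim\sigma(L,\gamma')$.

A homotopy of $L$ can be chosen to carry the tails along, and then gives a homotopy of $\sigma(L,\gamma)$. So $L\mapsto\sigma(L,\gamma)$ defines a map $\mathcal L_n\to H/{\sim}$.

Finally, given $\sigma$, shrink its closure slightly into $\operatorname{int}C$ and use the short tracks of the points $(p_i,0)$ as tails. The resulting string link is homotopic to $\sigma$. Thus the two maps are mutually inverse. ∎

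## 4. Four strands

From now on $n=4$, and $i,j,k,l$ denotes any ordering of $1,2,3,4$.

On $N_i$, the map $r_j$ kills $a_{ij}$ and fixes the other two generators. So $N_i\cap N_j$ is the normal closure of $a_{ij}$ in $N_i$, and Lemma 1(c) gives:
$$N_i\cap N_j\ \text{ is abelian.} \tag{3}$$
In particular, $Z=N_1\cap N_2\cap N_3\cap N_4$ commutes with every $a_{ij}$ and is central.

Each $N_i$ is normal, so a commutator lies in every $N_i$ that contains one of its entries. Hence $[a_{ij},a_{kl}]$ and $T_{ijkl}$ lie in $Z$, and $b_{ijk}\in N_i\cap N_j\cap N_k$. By (3), $b_{ijk}$ commutes with $a_{ij},a_{ik},a_{jk}$ and with all the other $b$'s. Its commutators with the remaining generators lie in $Z$.

Let $B$ be generated by $Z$ and the $b_{ijk}$. We have shown that $B$ is abelian, that $[H,B]\subset Z$, and that $H/B$ is abelian. We write $B$ additively. Since $H$ is nilpotent of class at most $3$, the triple commutator $[x,[y,z]]$ is a homomorphism in each variable and satisfies the Jacobi identity.

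Clearly $b_{ikj}=-b_{ijk}$, and Lemma 1(b) gives $b_{ijk}+b_{jik}=0$. So **$b_{ijk}$ is alternating in its indices**. We also have
$$T_{ijkl}=-T_{ijlk}=T_{klij}=-T_{jikl},\qquad T_{ijkl}+T_{iklj}+T_{iljk}=0. \tag{4}$$
The first equality holds because $b$ is alternating. The second is the Jacobi identity for $a_{ij},a_{kl},a_{ik}$, which reads $[a_{ij},b_{kli}]+[a_{kl},b_{ikj}]=0$ because $[a_{ij},a_{kl}]$ is central. The third follows from the first two. The last is the Jacobi identity for $a_{ij},a_{ik},a_{il}$.

**Lemma 3.** *The map $\beta:\mathbb Z^{12}\to H$ is a bijection.*

*Proof.* Since $H/B$ is abelian, every element has the form $u\,s(c)$ with $u\in B$. The linking numbers determine $c$. It remains to show that $b_1,\dots,b_4,T_1,T_2$ is a basis of $B$. Below, brackets in $R$ denote ring commutators.

The elements $b_1,\dots,b_4$ generate $B/Z$. The map $r_l$ fixes $b_l$ and kills $Z$ and the other three. Also $b_{ijk}$ has infinite order, since $E_i(b_{ijk})=1+[X_j,X_k]$. So $b_1,\dots,b_4$ is a basis of $B/Z$.

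An element of $Z$ lies in $N_4$. Collecting commutators writes it as a product of powers of the three $a_{4j}$, the three $b_{4jk}$ with $j<k$, and the $T_{4jkl}$. By the preceding paragraphs, the first two kinds have exponent zero. By (4), $Z$ is therefore generated by $T_{4123}=T_2$ and $T_{4312}=-T_1$. Their images under $E_4$ are
$$1+[X_1,[X_2,X_3]]\quad\text{and}\quad 1+[X_3,[X_1,X_2]].$$
The monomial $X_1X_3X_2$ occurs only in the first, and $X_3X_1X_2$ only in the second. So $T_1$ and $T_2$ are independent. ∎

## 5. Proof of the theorem

Partial conjugations preserve linking numbers, so fix $c$. Write $c_{ij}=c_{ji}$ for the exponent of $a_{ij}$ in $s(c)$. Identify $\sigma=u\,s(c)$ with
$$u=\sum_{i<j<k}f_{ijk}\,b_{ijk}+t_1T_1+t_2T_2\in B,$$
and extend $f_{ijk}$ to be alternating. Thus
$$(c_1,\dots,c_6)=(c_{23},c_{13},c_{12},c_{14},c_{24},c_{34}),\qquad (f_1,\dots,f_4)=(f_{243},f_{134},f_{142},f_{123}).$$
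By Proposition 2 and Lemma 3, it suffices to show that the partial conjugations and the eight moves generate the same group of permutations of $B$.

### Step 1. The table is one formula

For all $i\ne j$, define
$$\psi_{ij}(u)=u+c_{ik}\,b_{ijk}+c_{il}\,b_{ijl}+f_{ikl}\,T_{ijkl}. \tag{5}$$
This is symmetric in $k$ and $l$. It is a permutation of $B$ because it does not change $f_{ikl}$. Substituting indices and using (4) gives exactly the eight rows of the table:

| $ijkl$ | $\psi_{ij}(u)-u$ | $ijkl$ | $\psi_{ij}(u)-u$ |
|---|---|---|---|
| 2134 | $-c_1b_4+c_5b_3+f_1T_1$ | 4123 | $-c_5b_3+c_6b_2-f_1T_2$ |
| 1234 | $c_2b_4-c_4b_3+f_2T_1$ | 3214 | $-c_2b_4+c_6b_1-f_2T_2$ |
| 4312 | $-c_4b_2+c_5b_1+f_3T_1$ | 2314 | $c_3b_4-c_5b_1-f_3T_2$ |
| 3412 | $c_2b_2-c_1b_1+f_4T_1$ | 1423 | $c_3b_3-c_2b_2-f_4T_2$ |

Moreover $\psi_{ij}\psi_{kj}\psi_{lj}=\mathrm{id}$. Indeed, none of the three changes $f_{ikl}$, their $b$-terms cancel in pairs, and their $T$-terms sum to zero by (4). For each $j$ the table contains two of these three maps. So the eight moves generate the same group as all twelve $\psi_{ij}$.

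### Step 2. One partial conjugation

For fixed $i$, the partial conjugations form an action of $N_i$. They are therefore generated by those with $h=a_{ij}$, which we call $\varphi_{ij}$. If $\sigma=g\,r_i(\sigma)$, then $\varphi_{ij}(\sigma)=[a_{ij},g]\,\sigma$, that is,
$$\varphi_{ij}(u)=u+[a_{ij},g].$$
The element $r_j(g)^{-1}g$ lies in $N_i\cap N_j$, so it commutes with $a_{ij}$ by (3). Hence $[a_{ij},g]=[a_{ij},r_j(g)]$.

Now $r_j(\sigma)$ lies in the group generated by $a_{ik},a_{il},a_{kl}$. There the commutator of any two distinct generators is the central element $b_{ikl}^{\pm1}$. Reordering the three surviving factors of $s(c)$ gives
$$r_j(\sigma)=b_{ikl}^{\,f_{ikl}+q}\;a_{ik}^{c_{ik}}a_{il}^{c_{il}}a_{kl}^{c_{kl}},$$
where $q$ depends only on $c$ and is an integer combination of $c_{ik}c_{il}$, $c_{ik}c_{kl}$ and $c_{il}c_{kl}$. Since $r_jr_i(\sigma)=a_{kl}^{c_{kl}}$, we get
$$r_j(g)=b_{ikl}^{\,f_{ikl}+q}\;a_{ik}^{c_{ik}}a_{il}^{c_{il}}.$$
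Expanding $[a_{ij},r_j(g)]$ by the identity $[x,yz]=[x,y]+[x,z]+[y,[x,z]]$ yields
$$\varphi_{ij}(u)=\psi_{ij}(u)+\varepsilon_{ij},\qquad \varepsilon_{ij}=q\,T_{ijkl}+c_{ik}c_{il}\,T_{ikjl}. \tag{6}$$
Note that $\varepsilon_{ij}$ does not depend on $u$.

### Step 3. The term $\varepsilon_{ij}$ does not matter

Let $Z_c\subset Z$ be generated by the elements $c_{ij}T_{ijkl}$, over all orderings of the indices. It contains $c_{ik}T_{ikjl}$ by definition. By (4) it also contains
$$c_{kl}T_{ijkl}=c_{kl}T_{klij}\quad\text{and}\quad c_{ik}c_{il}T_{ijkl}=-c_{ik}c_{il}\,(T_{iklj}+T_{iljk}).$$
Hence $\varepsilon_{ij}\in Z_c$.

By (5), $\psi_{ik}$ increases $f_{ikl}$ by $c_{il}$, and $\psi_{ij}$ increases $f_{ijl}$ by $c_{il}$. Therefore
$$\psi_{ij}\psi_{ik}(u)-\psi_{ik}\psi_{ij}(u)=c_{il}(T_{ijkl}-T_{ikjl})=-c_{il}T_{iljk}.$$
So $[\psi_{ij},\psi_{ik}]$ is translation by $-c_{il}T_{iljk}$. (Such commutators are also recorded in [KM1, Table 3].) Translations by elements of $Z$ commute with every $\psi_{ij}$, so (6) gives
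$$[\varphi_{ij},\varphi_{ik}]=[\psi_{ij},\psi_{ik}].$$

Thus the group generated by the $\varphi_{ij}$ and the group generated by the $\psi_{ij}$ both contain all translations by $Z_c$. By (6), their generators differ by such translations. The two groups are equal, and the theorem follows. ∎

**Remark.** The coordinates have the same meaning as in [KM1]. The $c_i$ are the negatives of the linking numbers. For the others, let $m_j=a_{j4}^{-1}$, which corresponds to the positive meridian of strand $j$. Moving a factor $b_i^{f_i}$ past a factor of $s(c)$ changes $\beta$ by an element of $Z_c$, so by Step 3 it preserves the class of the closure. Using (4), we find that $\beta(c,f,t)$ has the same closure, up to homotopy, as $\alpha\cdot b_4^{f_4}a_{23}^{c_1}a_{13}^{c_2}a_{12}^{c_3}$, where
$$\alpha=m_1^{-c_4}m_2^{-c_5}m_3^{-c_6}\,[m_1,m_2]^{-f_3}[m_1,m_3]^{f_2}[m_2,m_3]^{-f_1}\,[m_2,[m_1,m_3]]^{-t_2}[m_3,[m_1,m_2]]^{t_1+t_2}.$$
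By (1), this word represents the fourth component. Its exponents are Levine's commutator numbers $e_1,\dots,e_8$, and they agree with the dictionary in [KM1, Remark 1.5].
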